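\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Traveling waves for a lattice endemic model]
{Traveling waves for a lattice endemic model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chen, Guo and Hamel on the existence and the minimal speed of traveling waves for a lattice system of susceptible and infective individuals. One construction covers all admissible speeds, including the minimal one, and one integral inequality excludes all other speeds. The proof uses no Harnack inequality, no lower solution for the infective component and no asymptotic theory of linear equations. It also shows that the waves converge to the endemic state.
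\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this paper is the lattice dynamical system
\begin{equation}\label{SI}
\left\{\begin{aligned}
s_n'&=(s_{n+1}+s_{n-1}-2s_n)+\mu\,(1-s_n)-\beta\,s_n\,i_n,\\
i_n'&=d\,(i_{n+1}+i_{n-1}-2i_n)+\beta\,s_n\,i_n-(\mu+\gamma)\,i_n,
\end{aligned}\right.\qquad n\in\mathbb{Z},
\end{equation}
for the densities $s_n(t)$ and $i_n(t)$ of susceptible and infective individuals. The positive constants $d$, $\mu$, $\beta$ and $\gamma$ are the rates of migration of the infectives, of birth and death, of transmission and of recovery. We write $\kappa:=\mu+\gamma$ and suppose throughout that $\beta>\kappa$. The constant equilibria are then the disease-free state $(1,0)$ and the endemic state
\begin{equation}\label{endemic}
(s^*,e^*):=\Big(\frac{\kappa}{\beta},\ \frac{\mu}{\beta}\Big(\frac{\beta}{\kappa}-1\Big)\Big)\in(0,1)\times(0,+\infty).
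\end{equation}

A traveling wave with speed $c\in\R$ has the form $(s_n(t),i_n(t))=(\phi,\psi)(n+ct)$. With the notation $D[f](\xi):=f(\xi+1)+f(\xi-1)-2f(\xi)$, its profile solves
\begin{equation}\label{TW}
\left\{\begin{aligned}
c\,\phi'&=D[\phi]+\mu\,(1-\phi)-\beta\,\phi\,\psi,\\
c\,\psi'&=d\,D[\psi]+(\beta\,\phi-\kappa)\,\psi
\end{aligned}\right.
\end{equation}
in $\R$. A solution is called classical if it is of class $C^1$ when $c\ne0$, and continuous when $c=0$. The threshold speed is
\begin{equation}\label{c*}
c^*:=\min_{\lambda>0}\frac{d\,(e^{\lambda}+e^{-\lambda}-2)+\beta-\kappa}{\lambda}>0.
\end{equation}

Our purpose is to give a simple proof of the following known result.

\begin{theorem}\label{main}
If $c\ge c^*$, then~\eqref{TW} has a bounded classical solution such that
\begin{gather}
0<\phi<1\ \hbox{ and }\ \psi>0\ \hbox{ in }\R,\label{nontrivial}\\
(\phi,\psi)(-\infty)=(1,0),\label{minus}\\
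(\phi,\psi)(+\infty)=(s^*,e^*).\label{plus}
\end{gather}
If $c<c^*$, then no classical solution of~\eqref{TW}, bounded or not, satisfies~\eqref{nontrivial} and~\eqref{minus}.
\end{theorem}

This contains the main theorem of Chen, Guo and Hamel~\cite[Theorem~1.1]{CGH}, which is the same statement with~\eqref{plus} replaced by its consequence
\[
0<\liminf_{+\infty}\phi\le s^*\le\limsup_{+\infty}\phi<1,\qquad
0<\liminf_{+\infty}\psi\le e^*\le\limsup_{+\infty}\psi<+\infty.
\]
The limit~\eqref{plus} was left open in~\cite{CGH}. It was established by Zhang and Liu~\cite{ZL1} and by Zhang, Wang and Liu~\cite{ZWL}.

In~\cite{CGH}, a wave with speed $c>c^*$ is first obtained between coupled upper and lower solutions. The boundedness of $\psi$ and its persistence, $\liminf_{+\infty}\psi>0$, then require a Harnack inequality, several compactness arguments and a theorem of Chen and Guo~\cite{CG} on the limits of $\psi'/\psi$. Further estimates give the case $c=c^*$, and non-existence is proved separately for $c>0$, $c<0$ and $c=0$. The paper~\cite{ZWL} follows the same plan for existence, adds a Lyapunov functional as a final step, and uses the Laplace transform for non-existence. Upper and lower solutions and Harnack inequalities are also the tools of the later works~\cite{ZL2,ZSR} on related lattice models. See~\cite{WZZT} for upper and lower solutions at the critical speed, and~\cite{CW} for Harnack inequalities for nonlocal systems.

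The present proof rests on three observations. First, $D$ is a bounded operator. The sum $\phi+\psi$ therefore solves a scalar equation with a bounded source even when $d\neq1$, and an explicit bound on $\psi$ can be built into the fixed point argument. Second, the Lyapunov functional is bounded below as a result of the immediate inequality $c\,\psi'\ge-(2d+\kappa)\,\psi$. It can thus be used before anything is known about persistence, and it identifies the limits at \emph{both} ends of the line. No lower solution is then needed for $\psi$, and $c=c^*$ ceases to be a special case. Third, dividing the equation for $\psi$ by $\psi$ and integrating twice gives $c\ge c^*$, whatever the sign of $c$. Beyond calculus, we use only the theorems of Schauder and Arzel\`a--Ascoli.

Several ingredients are borrowed. The functional~\eqref{L} is that of~\cite{ZWL}. It is built on the classical Volterra function, which was applied earlier to epidemic waves by Ducrot and Magal~\cite{DM}. The integral operator and the exponential upper solution are standard and appear in~\cite{CGH}. Normalizing approximate solutions at a fixed level is a classical device, see~\cite{BN} and~\cite[Section~4]{CGH}. Adding the two equations is the usual way to get a bound when $d=1$, and the equation for $\psi'/\psi$ is used in~\cite{CG,CGH}.

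\medskip
\noindent{\bf Outline of the paper.} In Section~\ref{sec2} we solve~\eqref{TW} on a half-line, within a compact invariant region. In Section~\ref{sec3} we obtain the waves as limits of translates of these solutions. Section~\ref{sec4}, which is independent of the other two, shows that $c\ge c^*$ is necessary.

\section{Preliminaries}\label{sec2}

Fix $c\ge c^*$ and let $\lambda>0$ be a minimizer in~\eqref{c*}, so that
\begin{equation}\label{lambda}
d\,(e^{\lambda}+e^{-\lambda}-2)+\beta-\kappa\le c\,\lambda.
\end{equation}

\subsection{An invariant region}

Set
\[
M:=1+\frac{2\,|1-d|}{\kappa},\qquad m:=\frac{\mu}{\mu+\beta M}\in(0,1),\qquad\alpha:=2+2d+\kappa+\beta M,
\]
and consider the compact convex set
\[
\cR:=\big\{(s,i)\in\R^2\ :\ m\le s\le1,\ \ i\ge0,\ \ s+i\le M\big\}.
\]
For $U=(\phi,\psi)$, system~\eqref{TW} reads $c\,U'+\alpha\,U=H[U]$, where $H=(H_1,H_2)$ and
\begin{align*}
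H_1[U]&:=\phi(\cdot+1)+\phi(\cdot-1)+(\alpha-2-\mu-\beta\psi)\,\phi+\mu,\\
H_2[U]&:=d\,\psi(\cdot+1)+d\,\psi(\cdot-1)+(\alpha-2d-\kappa+\beta\phi)\,\psi.
\end{align*}

\begin{lemma}\label{region}
If $U$ maps $\R$ into $\cR$, then so does $\alpha^{-1}H[U]$.
\end{lemma}

\begin{proof}
Since $0\le\psi\le M$, the coefficients in parentheses in $H_1$ and $H_2$ are positive. Hence $H_2[U]\ge0$ and
\[
\alpha m=2m+(\alpha-2-\mu-\beta M)\,m+\mu\le H_1[U]\le2+(\alpha-2-\mu)+\mu=\alpha.
\]
Let $N:=\phi+\psi\le M$. Using $\alpha-\kappa\ge2d$ and $|D[\phi]|\le2$, we get
\begin{align*}
H_1[U]+H_2[U]&=(\alpha-\kappa)\,N+d\,D[N]+(1-d)\,D[\phi]+\mu+\gamma\,\phi\\
&\le(\alpha-\kappa)\,M+2\,|1-d|+\kappa=\alpha M.\qedhere
\end{align*}
\end{proof}

\subsection{An auxiliary problem on a half-line}

\begin{lemma}\label{half}
For each $\epsilon\in(0,1-m)$, there is a continuous map $(\phi,\psi):\R\to\cR$ which is a $C^1$ solution of~\eqref{TW} in $(0,+\infty)$ and satisfies
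\begin{equation}\label{exp}
0<\psi(\xi)\le\epsilon\,e^{\lambda\xi}\quad\hbox{for all }\xi\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cS$ be the set of continuous maps $U=(\phi,\psi):\R\to\cR$ such that
\[
U(\xi)=(1-\epsilon\,e^{\lambda\xi},\,\epsilon\,e^{\lambda\xi})\ \hbox{ for }\xi\le0,\qquad\psi(\xi)\le\epsilon\,e^{\lambda\xi}\ \hbox{ for }\xi\ge0.
\]
It is nonempty, as one can take $U$ constant in $[0,+\infty)$. It is closed and convex in the Banach space of continuous maps with finite norm $\sup_\xi e^{-|\xi|}|U(\xi)|$. Since $\cR$ is bounded, convergence in $\cS$ is the same as locally uniform convergence.

For $U\in\cS$, let $F[U]:=U$ in $(-\infty,0]$ and
\[
F[U](\xi):=e^{-\alpha\xi/c}\,U(0)+\frac1c\int_0^\xi e^{\alpha(z-\xi)/c}\,H[U](z)\,dz\quad\hbox{for }\xi\ge0.
\]
The right-hand side is a weighted average of $U(0)$ and of values of $\alpha^{-1}H[U]$, so it lies in $\cR$ by Lemma~\ref{region}. Moreover,~\eqref{lambda} and $\phi\le1$ give $H_2[U](z)\le(\alpha+c\lambda)\,\epsilon\,e^{\lambda z}$. Upon integration, the second component of $F[U]$ satisfies
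\begin{equation}\label{F2}
\epsilon\,e^{-\alpha\xi/c}\le F_2[U](\xi)\le\epsilon\,e^{\lambda\xi}\quad\hbox{for }\xi\ge0.
\end{equation}
Thus $F(\cS)\subset\cS$. The map $F$ preserves locally uniform convergence, so it is continuous. In $(0,+\infty)$, the function $c\,F[U]'=H[U]-\alpha F[U]$ is bounded independently of $U$, so $F(\cS)$ is relatively compact by the Arzel\`a--Ascoli theorem.

Schauder's theorem states that a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact. A fixed point of $F$ solves~\eqref{TW} in $(0,+\infty)$, and it satisfies~\eqref{exp} by~\eqref{F2}.
\end{proof}

\section{Existence of a traveling wave for $c\ge c^*$}\label{sec3}

\subsection{Proof of Theorem~\ref{main} for $c\ge c^*$}

The next lemma will be applied first to the auxiliary solutions and then to their limit. It is proved in Section~\ref{sec32}.

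\begin{lemma}\label{limits}
Let $c>0$ and $a\in\{0,-\infty\}$. Let $(\phi,\psi):\R\to\cR$ be a continuous map, with $\psi>0$, which is a $C^1$ solution of~\eqref{TW} in $(a,+\infty)$. Then $(\phi,\psi)(+\infty)=(s^*,e^*)$. If $a=-\infty$, then $(\phi,\psi)(-\infty)$ also exists, and it equals $(s^*,e^*)$ or $(1,0)$.
\end{lemma}

Choose $\epsilon_k\to0$ with $0<\epsilon_k<\min\{1-m,e^*/2\}$, and let $(\phi_k,\psi_k)$ be given by Lemma~\ref{half} with $\epsilon=\epsilon_k$. We have $\psi_k<e^*/2$ in $(-\infty,0]$, while $\psi_k(+\infty)=e^*$ by Lemma~\ref{limits}. So there is a smallest $\xi_k>0$ with $\psi_k(\xi_k)=e^*/2$. By~\eqref{exp}, $\epsilon_k\,e^{\lambda\xi_k}\ge e^*/2$, and therefore $\xi_k\to+\infty$.

The translates $(\phi_k,\psi_k)(\cdot+\xi_k)$ take values in $\cR$ and solve~\eqref{TW} in $(-\xi_k,+\infty)$, so their derivatives are uniformly bounded there. A subsequence converges locally uniformly in $\R$, and by~\eqref{TW} so do its derivatives. The limit is a $C^1$ solution $(\phi,\psi):\R\to\cR$ of~\eqref{TW} in $\R$ with
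\begin{equation}\label{norm}
\psi(\xi)\le\psi(0)=\frac{e^*}{2}\quad\hbox{for all }\xi\le0.
\end{equation}

Since $c\,\psi'\ge-(2d+\kappa)\,\psi$, we have $\psi>0$ in $[0,+\infty)$. If $\psi(\xi)=0$ at some point, then $\psi'(\xi)=0$ and~\eqref{TW} forces $\psi(\xi+1)=0$. Iterating would produce a zero in $[0,+\infty)$. Hence $\psi>0$ in $\R$. At a point where $\phi=1$, we would have $0=c\,\phi'=D[\phi]-\beta\psi<0$. Hence $m\le\phi<1$, and~\eqref{nontrivial} holds.

Now apply Lemma~\ref{limits} with $a=-\infty$. It gives~\eqref{plus}. It also gives~\eqref{minus}, because~\eqref{norm} excludes $\psi(-\infty)=e^*$.\qed

\subsection{Proof of Lemma~\ref{limits}}\label{sec32}

By~\eqref{TW}, $\phi'$ and $\psi'$ are bounded in $(a,+\infty)$. Differentiating the first equation shows that $\phi''$ is bounded in $(a+1,+\infty)$.

\medskip
\noindent{\it Step 1: a monotone quantity.} For $\rho>0$, the function $g_\rho(x):=x-\rho-\rho\ln(x/\rho)$ is nonnegative and convex in $(0,+\infty)$. Convexity gives $(1-\rho/f)\,D[f]\le D[g_\rho(f)]$ for every positive function $f$. Put
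\[
V:=g_{s^*}(\phi),\qquad W:=g_{e^*}(\psi),\qquad Z:=V+d\,W.
\]
Multiplying the equations~\eqref{TW} by $1-s^*/\phi$ and $1-e^*/\psi$ respectively, and using $\kappa=\beta s^*$, we find
\begin{align*}
c\,V'&\le D[V]+(\phi-s^*)\,(\mu/\phi-\mu-\beta\psi),\\
c\,W'&\le d\,D[W]+(\phi-s^*)\,(\beta\psi-\beta e^*).
\end{align*}
Since $\mu+\beta e^*=\mu/s^*$, the function
\begin{equation}\label{L}
L(\xi):=c\,V(\xi)+c\,W(\xi)+\int_{\xi-1}^{\xi}\big(Z(z)-Z(z+1)\big)\,dz
\end{equation}
satisfies, in $(a,+\infty)$,
\begin{equation}\label{decay}
L'=c\,V'+c\,W'-D[Z]\le-\frac{\mu\,(\phi-s^*)^2}{s^*\,\phi}\le-\mu\,(\phi-s^*)^2.
\end{equation}

\medskip
\noindent{\it Step 2: bounds for $L$.} The function $V$ is bounded, because $m\le\phi\le1$. Since $c\,\psi'/\psi\ge-(2d+\kappa)$, there is also a constant $K>0$ such that
\[
W'=\psi'-e^*\,\psi'/\psi\le K\quad\hbox{in }(a,+\infty).
\]
For $\xi>a+1$ and $z\in[\xi-1,\xi]$, it follows that
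\[
-K\le W(z)-W(z+1)\le W(z)\le W(\xi-1)+K.
\]
Inserting this in~\eqref{L}, and recalling that $W\ge0$, we get a constant $C$ such that
\begin{equation}\label{bounds}
-C\le L(\xi)\le(c+d)\,W(\xi-1)+C\quad\hbox{for all }\xi>a+1.
\end{equation}

\medskip
\noindent{\it Step 3: the limit at $+\infty$.} By~\eqref{decay} and~\eqref{bounds}, $(\phi-s^*)^2$ is integrable near $+\infty$. We use Barbalat's elementary lemma: if $f$ has a finite limit and $f''$ is bounded, then $f'\to0$. (Indeed, $|f'(\xi)|\le|f(\xi+\delta)-f(\xi)|/\delta+\delta\sup|f''|$ for every $\delta>0$.) Applied to a primitive of $(\phi-s^*)^2$, it gives $\phi\to s^*$. Applied next to $\phi$, it gives $\phi'\to0$. The first equation of~\eqref{TW} then yields
\[
\psi=\frac{D[\phi]-c\,\phi'+\mu\,(1-\phi)}{\beta\,\phi}\longrightarrow\frac{\mu\,(1-s^*)}{\beta\,s^*}=e^*.
\]

\medskip
\noindent{\it Step 4: the limit at $-\infty$.} Let $a=-\infty$. If $L$ is bounded above, then $(\phi-s^*)^2$ is integrable near $-\infty$ by~\eqref{decay}, and the argument of Step~3 gives $(\phi,\psi)(-\infty)=(s^*,e^*)$.

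Otherwise $L(-\infty)=+\infty$ by monotonicity, and so $W(-\infty)=+\infty$ by~\eqref{bounds}. As $\psi$ is bounded, this means that $\psi(-\infty)=0$. Write the first equation of~\eqref{TW} as
\[
c\,\phi'+(2+\mu)\,\phi=G:=\phi(\cdot+1)+\phi(\cdot-1)+\mu-\beta\,\phi\,\psi.
\]
Since $\phi$ is bounded,
\[
\phi(\xi)=\frac1c\int_{-\infty}^{\xi}e^{(2+\mu)(z-\xi)/c}\,G(z)\,dz\ge\frac{1}{2+\mu}\,\inf_{(-\infty,\xi]}G.
\]
Thus $\ell:=\liminf_{-\infty}\phi$ satisfies $(2+\mu)\,\ell\ge2\ell+\mu$, that is, $\ell\ge1$. Since $\phi\le1$, we conclude that $\phi(-\infty)=1$.\qed

\begin{remark}
The waves constructed above satisfy $\phi\ge m$ and $\phi+\psi\le M$. These bounds do not depend on the speed.
\end{remark}

\section{Non-existence of traveling waves for $c<c^*$}\label{sec4}

Let $c\in\R$, and suppose that a classical solution of~\eqref{TW} satisfies~\eqref{nontrivial} and~\eqref{minus}. Fix $\theta\in(0,1)$ and put $b:=\theta c^*>0$. It is enough to show that $c\ge b$, since $\theta$ can then be sent to $1$.

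We need two inequalities for the positive function $h(q):=d\,(e^q+e^{-q}-2)+\theta\,(\beta-\kappa)$. For all $q\in\R$ and $t\in(0,1]$,
\begin{equation}\label{h}
h(q)\ge b\,q\qquad\hbox{and}\qquad t\,h(q)\ge b\,q+b\ln(td/b)-2d.
\end{equation}
The first follows from~\eqref{c*} if $q>0$ and is obvious if $q\le0$. The second follows from $t\,h(q)\ge td\,e^q-2d=b\,e^{q+\ln(td/b)}-2d$ and $e^x\ge x$.

By~\eqref{minus}, we may assume after a translation that $\beta\phi-\kappa\ge\theta\,(\beta-\kappa)$ in $(-\infty,0]$. Set
\[
v:=-\ln\psi,\qquad p(\xi):=v(\xi)-v(\xi+1),\qquad J(y):=\int_y^{y+1}v(\xi)\,d\xi.
\]
Dividing the second equation of~\eqref{TW} by $\psi$ gives, for $\xi\le0$,
\begin{align*}
-c\,v'(\xi)&=d\,\big(e^{p(\xi)}+e^{-p(\xi-1)}-2\big)+\beta\,\phi(\xi)-\kappa\\
&\ge h(p(\xi))+d\,\big(e^{-p(\xi-1)}-e^{-p(\xi)}\big),
\end{align*}
where the left-hand side is read as $0$ if $c=0$. Integrate over $[x,0]$. The last term contributes $d\int_{x-1}^xe^{-p}-d\int_{-1}^0e^{-p}\ge-d\int_{-1}^0e^{-p}$. So there is a constant $C_1$ such that
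\[
c\,v(x)\ge\int_x^0h(p(\xi))\,d\xi-C_1\quad\hbox{for all }x\le0.
\]
Integrate once more, over $x\in[y,y+1]$ with $y\le-1$, and apply~\eqref{h}. As $\ln t$ is integrable on $(0,1)$, there is a constant $C_2$, independent of $y$, such that
\begin{align*}
c\,J(y)&\ge\int_y^{y+1}(\xi-y)\,h(p(\xi))\,d\xi+\int_{y+1}^0h(p(\xi))\,d\xi-C_1\\
&\ge b\int_y^0p(\xi)\,d\xi-C_2=b\,J(y)-b\,J(0)-C_2.
\end{align*}
Since $\psi(-\infty)=0$, we have $J(y)\to+\infty$ as $y\to-\infty$. Therefore $c\ge b$, and Theorem~\ref{main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki and L. Nirenberg, {\it Travelling fronts in cylinders}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 9} (1992), 497--572.

\bibitem{CW} B.-S. Chen and C.-H. Wu, {\it Harnack-type inequalities and traveling waves for non-cooperative nonlocal diffusion systems}, arXiv:2608.11107.

\bibitem{CG} X. Chen and J.-S. Guo, {\it Uniqueness and existence of traveling waves for discrete quasilinear monostable dynamics}, Math. Ann. {\bf 326} (2003), 123--146.

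\bibitem{CGH} Y.-Y. Chen, J.-S. Guo and F. Hamel, {\it Traveling waves for a lattice dynamical system arising in a diffusive endemic model}, Nonlinearity {\bf 30} (2017), 2334--2359; arXiv:1603.03390.

\bibitem{DM} A. Ducrot and P. Magal, {\it Travelling wave solutions for an infection-age structured epidemic model with external supplies}, Nonlinearity {\bf 24} (2011), 2891--2911.

\bibitem{WZZT} J. Wei, Z. Zhen, J. Zhou and L. Tian, {\it Traveling waves for a discrete diffusion epidemic model with delay}, Taiwanese J. Math. {\bf 25} (2021), no.~4, doi:10.11650/tjm/201209.

\bibitem{ZL1} R. Zhang and S. Liu, {\it On the asymptotic behaviour of traveling wave solution for a discrete diffusive epidemic model}, Discrete Contin. Dyn. Syst. Ser. B {\bf 26} (2021), 1197--1204.

\bibitem{ZL2} R. Zhang and S. Liu, {\it Wave propagation for a discrete diffusive vaccination epidemic model with bilinear incidence}, arXiv:2203.08369.

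\bibitem{ZSR} R. Zhang, S. Su and X. Ren, {\it Traveling waves for SIR model on two-dimensional lattice}, arXiv:2602.16172.

\bibitem{ZWL} R. Zhang, J. Wang and S. Liu, {\it Traveling wave solutions for a class of discrete diffusive SIR epidemic model}, J. Nonlinear Sci. {\bf 31} (2021); arXiv:2002.02586.

\end{thebibliography}

\end{document}
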